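\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\mfp{\mathfrak p}
\def\mfq{\mathfrak q}
\def\mfa{\mathfrak a}
\def\mfb{\mathfrak b}
\def\mm{m_R}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\sat{{\rm sat}}
\def\Ass{\operatorname{Ass}}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Epsilon multiplicity and analytic spread of arbitrary filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
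\keywords{filtration, epsilon multiplicity, analytic spread, valuation, symbolic power}
\subjclass[2020]{13H15, 13A18, 13A30}

\begin{abstract}
We prove that in every Noetherian local ring, a filtration of maximal analytic spread has positive epsilon multiplicity, and that the converse holds for $\QQ$-divisorial filtrations. This removes all hypotheses on the ring from a theorem of Cutkosky and Sarkar. We determine exactly when each of the two conditions holds for a filtration defined by finitely many real valuations. If the completion of the ring is generically reduced, we show that the epsilon multiplicity of any filtration with property $A(c)$ is the supremum of the epsilon multiplicities of the filtrations of maximal analytic spread lying between it and its saturation. Finally, we show that the equivalence fails if analytic spread is measured by numbers of generators: the symbolic analytic spread of a prime ideal can exceed the dimension of the ring.
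\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d\ge 1$ with maximal ideal $\mm$. Ulrich and Validashti \cite{UV} introduced the epsilon multiplicity of an ideal. Cutkosky and Sarkar \cite{CS2} carried their definition over to a filtration $\cI=\{I_n\}$ of $R$, setting
$$
\epsilon(\cI)=d!\limsup_{n\to\infty}\frac{\lambda(I_n^{\sat}/I_n)}{n^d},
\qquad\text{where } I_n^{\sat}=I_n:\mm^{\infty}.
$$
The analytic spread of $\cI$ is $\ell(\cI)=\dim R[\cI]/\mm R[\cI]$, where $R[\cI]=\sum_{n\ge 0}I_nt^n$. For the powers of an ideal in a formally equidimensional ring, the epsilon multiplicity is positive exactly when the analytic spread is $d$ (\cite[Theorem 4.7]{KV}, \cite[Theorem 4.4]{UV}). The main theorem of \cite{CS2} is an analogue for filtrations which need not be Noetherian.

\begin{Theorem}[{\cite[Theorem 1.5]{CS2}}]\label{ThmCS}
Suppose that $R$ is an excellent domain which is either normal of equicharacteristic zero or of dimension at most $3$. A $\QQ$-divisorial filtration $\cI$ of $R$ has $\epsilon(\cI)>0$ if and only if $\ell(\cI)=d$.
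\end{Theorem}

The proof uses resolution of singularities, and the same hypotheses appear in the later paper \cite{Sa}. For the companion statement on associated primes, Cutkosky has recently removed all hypotheses on the ring, improving on \cite{C2} and \cite{C3}.

\begin{Theorem}[{\cite[Theorem 1.2]{C5}}]\label{ThmC}
For a $\QQ$-divisorial filtration $\cI$ of a Noetherian local ring $R$, we have $\ell(\cI)=d$ if and only if $\mm\in\Ass(R/I_n)$ for some $n$, if and only if $\mm\in \Ass(R/I_n)$ for all $n\gg0$.
\end{Theorem}

In this paper we remove the hypotheses on $R$ from Theorem \ref{ThmCS}, and we find what the theorem becomes when the hypothesis on $\cI$ is removed as well. From now on $R$ is an arbitrary Noetherian local ring of dimension $d\ge1$, unless more is assumed. The terms which we use are explained in Section \ref{SecNot}.

One implication holds for all proper filtrations, that is, whenever $I_1\neq R$.

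\begin{Theorem}\label{ThmA}
Let $\cI$ be a proper filtration of $R$ with $\ell(\cI)=d$. Then there is an $\mm$-valuation $\nu$ such that $\nu(\cI^{\sat})<\nu(\cI)$, and
$$
\epsilon(\cI)\ge d!\liminf_{n\to\infty}\frac{\lambda(I_n^{\sat}/I_n)}{n^d}
\ge\vol(\nu)\big(\nu(\cI)-\nu(\cI^{\sat})\big)^d>0.
$$
\end{Theorem}

For filtrations defined by finitely many valuations we obtain a complete answer. The valuations need not be divisorial or even discrete, and the coefficients are any positive real numbers.

\begin{Theorem}\label{ThmB}
Let $\cI$ be a valued filtration of $R$, with an irredundant representation $I_n=I(\nu_1)_{na_1}\cap\cdots\cap I(\nu_r)_{na_r}$. Then $\epsilon(\cI)$ is a finite limit, and the following hold.
\begin{enumerate}
\item $\epsilon(\cI)>0$ if and only if some $\nu_i$ is centered at $\mm$ and has positive volume.
\item $\ell(\cI)=d$ if and only if some $\nu_i$ is an $\mm$-valuation with $a_i\in\QQ$.
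\item $\mm\in\Ass(R/I_n)$ for some $n$, or equivalently for all $n\gg0$, if and only if some $\nu_i$ is centered at $\mm$.
\end{enumerate}
\end{Theorem}

Since $\mm$-valuations have positive volume, we deduce the following.

\begin{Corollary}\label{CorB}
In every Noetherian local ring $R$ of dimension $d\ge 1$, a $\QQ$-divisorial filtration $\cI$ has $\epsilon(\cI)>0$ if and only if $\ell(\cI)=d$. An $\RR$-divisorial filtration has $\epsilon(\cI)>0$ if and only if $\mm\in\Ass(R/I_n)$ for some $n$.
\end{Corollary}

The first assertion can also be obtained by combining Theorem \ref{ThmC} with Lemmas \ref{LemVol} and \ref{LemLow} below. Our proof of Theorem \ref{ThmB} uses two ideas from \cite{C5}, which are pointed out where they occur. Example \ref{ExVal} shows that ``divisorial'' cannot be weakened to ``discrete valued'' in the first assertion, even in a regular ring of dimension two.

We next turn to general filtrations. As in \cite{CS2}, $\cI$ has property $A(c)$, where $c\in\ZZ_{>0}$, if $I_n^{\sat}\cap \mm^{cn}=I_n\cap\mm^{cn}$ for all $n$. The filtration $\{(x^{\lceil n\pi\rceil})\}$ of $k[x]_{(x)}$ has this property, and has $\epsilon=\pi$ and $\ell=0$ \cite[Example 4.2]{CS2}. However, it is a limit of larger filtrations of maximal analytic spread. We show that this is what happens in general. Let $\Sigma(\cI)$ be the set of proper filtrations $\cK$ such that
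$$
\cI\subset\cK\subset\cI^{\sat}\quad\text{and}\quad \ell(\cK)=d,
$$
and let $N(\hat R)$ be the nilradical of the completion of $R$.

\begin{Theorem}\label{ThmGen}
Let $\cI$ be a filtration of $R$, and consider the following conditions.
\begin{enumerate}
\item[(i)] $\epsilon(\cI)>0$.
\item[(ii)] $\Sigma(\cI)$ is nonempty.
\item[(iii)] $\nu(\cI^{\sat})<\nu(\cI)$ for some $\mm$-valuation $\nu$.
\end{enumerate}
Conditions {\rm(ii)} and {\rm(iii)} are equivalent, and they imply {\rm(i)}. If $\dim N(\hat R)<d$ and $\cI$ has property $A(c)$, then all three are equivalent, $\epsilon(\cI)$ is a finite limit, and
\begin{equation}\label{eqSup}
\epsilon(\cI)=\sup\{\epsilon(\cK)\mid \cK\in\Sigma(\cI)\},
\end{equation}
where the supremum of the empty set is $0$.
\end{Theorem}

Neither of the last two hypotheses can be dropped. Among excellent rings, the condition on the nilradical is necessary as well as sufficient (Examples \ref{ExAc} and \ref{ExNil}).

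The same methods apply to pairs of filtrations.

\begin{Theorem}\label{ThmInc}
Let $\cJ\subset\cI$ be filtrations of $R$.
\begin{enumerate}
\item Suppose that $\dim N(\hat R)<d$, that $\cJ$ has property $A(c)$, and that $\lambda(I_n/J_n)<\infty$ for all $n$. Then $\epsilon(\cI)=\epsilon(\cJ)$ if and only if $\nu(\cI)=\nu(\cJ)$ for every $\mm$-valuation $\nu$.
\item Suppose that $R$ is a domain and that $\cJ$ is $\RR$-divisorial. Then $\cI=\cJ$ if and only if $\epsilon(\cI_\mfp)=\epsilon(\cJ_\mfp)$ for every nonzero prime $\mfp$.
\end{enumerate}
\end{Theorem}

For filtrations of $\mm$-primary ideals, (1) is the Rees theorem of Blum, Liu and Qi \cite[Theorem 1.4]{BLQ}, proved there for analytically irreducible rings and extended in \cite{C4}. Part (2) is proved in \cite[Theorem 1.9]{CS2} when $R$ is excellent and the centers of the valuations defining $\cJ$ all have the same dimension.

There is a second notion of analytic spread, which measures the growth of the minimal number of generators $\mu(I_n)$ \cite{DM,M}. One might hope that with this notion Theorem \ref{ThmCS} would hold for real coefficients. In the last section we prove one implication and disprove the other.

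\begin{Theorem}\label{ThmMu}
\begin{enumerate}
\item If $\cI$ is an $\RR$-divisorial filtration of $R$ with $\epsilon(\cI)>0$, then $\liminf_n\mu(I_n)/n^{d-1}>0$.
\item For every $d\ge4$ there are a $d$-dimensional normal local domain, essentially of finite type over a field, and a height one prime $\mfp$ in it, such that the divisorial filtration $\{\mfp^{(n)}\}$ has epsilon multiplicity $0$ and $\liminf_n\mu(\mfp^{(n)})/n^{2d-8}>0$.
\end{enumerate}
\end{Theorem}

Thus the converse of (1) fails for $d\ge7$. Monta\~no \cite{M} proved that the symbolic analytic spread $s\ell(I)=\inf\{s\mid \mu(I^{(n)})=O(n^{s-1})\}$ is finite in rings essentially of finite type over a field. He asks there whether $s\ell(I)\le\dim R$ always holds, referring to \cite[Conjecture 5.1]{DM}. Our primes have $s\ell(\mfp)\ge 2d-7$, so the answer is no for $d\ge8$. Our rings are singular, and we do not settle this question for regular rings.

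\section{Notation}\label{SecNot}

We write $k=R/\mm$ and denote length by $\lambda$. The condition $\dim N(\hat R)<d$ means that $\hat R_P$ is a field for every prime $P$ of $\hat R$ with $\dim \hat R/P=d$. It holds if $R$ is analytically unramified.

A filtration $\cI=\{I_n\}$ is a sequence of ideals $R=I_0\supset I_1\supset\cdots$ with $I_nI_{n'}\subset I_{n+n'}$. Inclusions of filtrations are understood termwise. The saturation $\cI^{\sat}=\{I_n^{\sat}\}$ and the localizations $\cI_\mfp=\{I_nR_\mfp\}$ are again filtrations. A proper filtration has $\ell(\cI)\le d$ \cite[Lemma 3.6]{CS1}.

By a \emph{valuation} of $R$ we mean a map $\nu:R\to\RR_{\ge0}\cup\{\infty\}$ with $\nu(1)=0$, $\nu(0)=\infty$, $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$. Then $P_\nu=\nu^{-1}(\infty)$ is prime, and $\nu$ induces a valuation of the quotient field of $R/P_\nu$, with residue field $\kappa(\nu)$. If the value group is infinite cyclic, we always scale $\nu$ so that it is $\ZZ$. The center of $\nu$ is the prime $\{f\mid\nu(f)>0\}$. For $a>0$, the ideal
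$$
I(\nu)_a=\{f\in R\mid\nu(f)\ge a\}
$$
is primary to the center, and $I(\nu)_0=R$. For an ideal $I$ let $\nu(I)=\min\{\nu(f)\mid f\in I\}$. For a filtration $\cI$, subadditivity gives
$$
\nu(\cI):=\inf_{n>0}\frac{\nu(I_n)}{n}=\lim_{n\to\infty}\frac{\nu(I_n)}{n}\in[0,\infty].
$$

A nontrivial valuation $\nu$ of the quotient field of a Noetherian domain $S$, nonnegative on $S$ and with center $\mfp$, has ${\rm trdeg}_{\kappa(\mfp)}\kappa(\nu)\le{\rm ht}\,\mfp-1$ by Abhyankar's inequality \cite[Theorem 6.6.7]{HS}. It is called divisorial if equality holds. In that case its value group is $\ZZ$, and if $S$ is excellent, its valuation ring is essentially of finite type over $S$ \cite[Theorem 9.3.2]{HS}. As in \cite{C5}, a \emph{divisorial valuation of $R$} is a divisorial valuation of $R/P$ for a prime $P$ with $\dim R/P=d$. An \emph{$\mm$-valuation} is a divisorial valuation of $R$ centered at $\mm$.

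Let $\nu$ be a valuation centered at $\mm$ and let $0<b<\infty$. We call $f_1,\ldots,f_d\in R$ \emph{$\nu$-independent of value $b$} if
$$
\nu(F(f_1,\ldots,f_d))=eb
$$
for every form $F$ over $R$, of any degree $e$, which has a unit among its coefficients. Equivalently, all $f_j$ have value $b$, and the residues of $f_2/f_1,\ldots,f_d/f_1$ in $\kappa(\nu)$ are algebraically independent over $k$. By Abhyankar's inequality, such elements exist only if $\nu$ is an $\mm$-valuation. Conversely, for an $\mm$-valuation they are obtained by lifting a transcendence basis of $\kappa(\nu)$ and clearing denominators.

A valuation $\nu$ centered at $\mm$ extends by continuity to a valuation $\hat\nu$ of $\hat R$. An element of $\hat R$ of finite value differs from an element of $R$ by an element of larger value, so $\nu$ and $\hat\nu$ have the same value group and residue field. In particular, extension and restriction identify the $\mm$-valuations of $R$ with the $m_{\hat R}$-valuations of $\hat R$.

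A \emph{valued filtration} is a filtration with a representation
$$
I_n=I(\nu_1)_{na_1}\cap\cdots\cap I(\nu_r)_{na_r}\quad\text{for all }n,
$$
where $r\ge1$, the $\nu_i$ are valuations of $R$ and $a_i\in\RR_{>0}$. The representation is \emph{irredundant} if omitting any one $\nu_i$ changes some $I_n$. Every representation can be made irredundant by omitting valuations. The filtration is \emph{$\RR$-divisorial} if the $\nu_i$ can be taken divisorial, and \emph{$\QQ$-divisorial} if in addition the $a_i$ can be taken rational.

\section{Epsilon multiplicity and valuations}

We will use the following limit theorem of Cutkosky. Here $e(\mfa)$ is the Hilbert--Samuel multiplicity.

\begin{Theorem}[{\cite[Theorems 6.1 and 6.5]{C1}}]\label{ThmLim}
Let $T$ be an analytically unramified local ring of dimension $d\ge1$.
\begin{enumerate}
\item If $\{A_n\}\subset\{B_n\}$ are filtrations of $T$ with $A_n\cap m_T^{cn}=B_n\cap m_T^{cn}$ for some $c$ and all $n$, then $\lim_n\lambda(B_n/A_n)/n^d$ exists and is finite.
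\item If $\cA=\{A_n\}$ is a filtration of $m_T$-primary ideals, then
$$
e(\cA):=\lim_{n\to\infty}\frac{e(A_n)}{n^d}=d!\lim_{n\to\infty}\frac{\lambda(T/A_n)}{n^d}.
$$
\end{enumerate}
\end{Theorem}

When the smaller filtration is cut out by valuations, no hypothesis on the ring is needed.

\begin{Proposition}\label{PropLim}
Let $\cJ$ be a filtration of $R$, let $\nu_1,\ldots,\nu_r$ be valuations centered at $\mm$, and let $a_1,\ldots,a_r>0$. Set $Q_n=\bigcap_iI(\nu_i)_{na_i}$. Then $\lim_n\lambda(J_n/J_n\cap Q_n)/n^d$ exists and is finite.
\end{Proposition}

\begin{proof}
Each $\hat\nu_i$ induces a valuation of $T=\hat R/N(\hat R)$. Let $Q_n'=\bigcap_iI(\hat\nu_i)_{na_i}\subset T$. If $c\,\nu_i(\mm)\ge a_i$ for all $i$, then $m_T^{cn}\subset Q_n'$. Hence the injection $R/Q_n\to T/Q_n'$ is an isomorphism. It takes $J_n/J_n\cap Q_n$ onto $J_nT/J_nT\cap Q'_n$. Now apply Theorem \ref{ThmLim}(1) to $\{J_nT\cap Q_n'\}\subset\{J_nT\}$.
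\end{proof}

In particular, since $\lambda(R/I(\nu)_a)$ is nondecreasing in $a$, a valuation centered at $\mm$ has a well defined \emph{volume}
$$
\vol(\nu)=d!\lim_{a\to\infty}\frac{\lambda(R/I(\nu)_a)}{a^d}.
$$
The next fact is well known.

\begin{Lemma}\label{LemVol}
An $\mm$-valuation $\nu$ has positive volume.
\end{Lemma}

\begin{proof}
Let $u_1,\ldots,u_d$ be $\nu$-independent of value $b$. The monomials of degree $e$ in the $u_j$ are linearly independent in the $k$-vector space $I(\nu)_{eb}/I(\nu)_{eb+1}$. Summing over $e<s$ gives $\lambda(R/I(\nu)_{sb})\ge\binom{s+d-1}{d}$, so $\vol(\nu)\ge b^{-d}$.
\end{proof}

\begin{Lemma}\label{LemLow}
Let $\cI\subset\cJ$ be filtrations, and let $\nu$ be a valuation centered at $\mm$ with $\nu(\cJ)<\nu(\cI)$. Then $I_n\ne J_n$ for $n\gg0$, and
$$
d!\liminf_{n\to\infty}\frac{\lambda(J_n/I_n)}{n^d}\ge\vol(\nu)\,\delta^d
$$
for every real number $\delta$ with $0<\delta\le\nu(\cI)-\nu(\cJ)$.
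\end{Lemma}

\begin{proof}
By continuity we may assume that $\delta<\nu(\cI)-\nu(\cJ)$. For $n\gg0$ there is $f\in J_n$ with $\nu(f)+n\delta<\nu(I_n)$. Then $I_n:f\subset I(\nu)_{n\delta}$, and multiplication by $f$ embeds $R/(I_n:f)$ in $J_n/I_n$. Thus $\lambda(J_n/I_n)\ge\lambda(R/I(\nu)_{n\delta})>0$.
\end{proof}

The bound is sharp, since equality holds for $J_n=R$ and $I_n=I(\nu)_{n\delta}$ when $\vol(\nu)>0$. The converse of Lemma \ref{LemVol} is false, even for discrete valuations.

\begin{Example}\label{ExVal}
There is a discrete valuation $\nu$ dominating $R=\QQ[x,y]_{(x,y)}$ which is not divisorial and has $\vol(\nu)\ge\frac14$. By Theorem \ref{ThmB}, the filtration $\cI=\{I(\nu)_n\}$ has $\epsilon(\cI)>0$ and $\ell(\cI)<2$.
\end{Example}

To construct $\nu$, let $\alpha_i$ be the square root of the $i$-th prime number and let $k_i=\QQ(\alpha_1,\ldots,\alpha_i)$, so that $[k_{i+1}:k_i]=2$. Put $\nu(f)=\ord_tf(t,\sum_{i\ge1}\alpha_it^i)$. The residue field of $\nu$ is algebraic over $\QQ$, so $\nu$ is not an $\mm$-valuation. Given a nonzero $f_0\in\QQ[x,y]$, define $f_i\in k_i[x,y]$ recursively by
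$$
f_{i+1}(x,y)=x^{-e_i}f_i(x,x(\alpha_{i+1}+y)),
$$
where $e_i$ is the order of $f_i$ at the origin. If $F_i$ is the leading form of $f_i$, then $f_{i+1}(0,y)=F_i(1,\alpha_{i+1}+y)$. The nonzero polynomial $F_i(1,y)\in k_i[y]$ has degree at most $e_i$, and $\pm\alpha_{i+1}$ are roots of it of equal multiplicity. Hence $e_{i+1}\le e_i/2$. It follows that $e_i=0$ for $i\gg 0$ and that $\nu(f_0)=\sum_ie_i\le2e_0$. Thus $I(\nu)_{2n}\subset\mm^n$, and $\vol(\nu)\ge\frac14$.

\section{Maximal analytic spread and epsilon multiplicity}

In this section we prove Theorems \ref{ThmA} and \ref{ThmB}. We begin with a criterion for maximal analytic spread. Its ``if'' part follows the method of \cite{C5}, which is to embed a quotient of the fiber cone in a finitely generated $k$-algebra.

\begin{Proposition}\label{PropAS}
A proper filtration $\cI$ has $\ell(\cI)=d$ if and only if there are an $\mm$-valuation $\nu$, an integer $n>0$ and elements $f_1,\ldots,f_d\in I_n$ which are $\nu$-independent of value $n\nu(\cI)$.
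\end{Proposition}

\begin{proof}
Suppose that $\ell(\cI)=d$. There is a prime $\mathfrak P$ of $R[\cI]$, minimal over $\mm R[\cI]$ and therefore homogeneous, such that $R[\cI]/\mathfrak P$ has dimension $d$. The dimension of a domain over $k$ is at most its transcendence degree. So $R[\cI]/\mathfrak P$ contains $d$ algebraically independent homogeneous elements of positive degree. Replacing them by powers, we may assume that they are the classes of $f_1t^n,\ldots,f_dt^n$ with $f_j\in I_n$.

The nilradical of $R[\cI]$ is the intersection of the primes $PR[t]\cap R[\cI]$, where $P$ runs over the minimal primes of $R$. Choose $P$ so that this prime is contained in $\mathfrak P$, and let $K$ be the quotient field of $R/P$. Let $W$ be a valuation ring of $K(t)$ which contains the image of $R[\cI]$ and has center $\mathfrak P$. Then $V=W\cap K$ dominates $R/P$, and $V\neq K$ because $P\neq\mm$. The elements $f_j/f_1=f_jt^n/f_1t^n$ are units of $V$, and for $j\ge2$ their residues are algebraically independent over $k$. By Abhyankar's inequality, $V$ is the ring of an $\mm$-valuation $\nu$, and $f_1,\ldots,f_d$ are $\nu$-independent. For $g\in I_e$ we have
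$$
g^n/f_1^e=(gt^e)^n/(f_1t^n)^e\in W\cap K,
$$
so $\nu(g)/e\ge\nu(f_1)/n$. Hence $\nu(f_1)=n\nu(\cI)$.

Conversely, suppose that $\nu$, $n$ and the $f_j$ are given, and let $a=\nu(\cI)$. The valuation $\hat\nu$ is divisorial on the complete domain $T=\hat R/P_{\hat\nu}$. So its valuation ring is $B_\mfq$ for a finitely generated $T$-algebra $B$ and a prime $\mfq$. After inverting an element of $B\setminus\mfq$ we may assume that $\mfq=\pi B$ is principal. By induction on $e$, an element of $B$ of value at least $e$ then lies in $\pi^eB$. Let $D=(B/\pi B)[t]$, a finitely generated $k$-domain. For $g\in I_e$ put
$$
\phi(gt^e)=\begin{cases}\overline{(g/\pi^{ea})}\,t^e&\text{if }ea\in\ZZ,\\ 0&\text{otherwise.}\end{cases}
$$
In both cases $\phi(gt^e)=0$ exactly when $\nu(g)>ea$, and it follows that $\phi:R[\cI]\to D$ is a ring homomorphism which kills $\mm$. Its image $C$ contains the algebraically independent elements $z_j=\phi(f_jt^n)$. Let $A=k[z_1,\ldots,z_d]$. By generic freeness there is $0\ne h\in A$ such that $D_h$ is free, and so faithfully flat, over $A_h$. A chain of primes of length $d$ in $A_h$ lifts to $D_h$, and the lifted chain contracts to a chain of length $d$ in $C$. Thus $d\ge\ell(\cI)\ge\dim C\ge d$.
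\end{proof}

The next lemma adapts the argument for Burch's theorem on ideals (see \cite[Proposition 5.4.7]{HS}).

\begin{Lemma}\label{LemX}
Let $\nu$, $n$ and $f_1,\ldots,f_d$ be as in Proposition \ref{PropAS}. Then there are integers $e\ge0$ and $N>0$ and an element $x\in I_e$ such that $\nu(x)=e\nu(\cI)$ and $\mm^Nx\subset I_{e+n}$.
\end{Lemma}

\begin{proof}
Let $J=I_n$, so that $\nu(J)=n\nu(\cI)$. In $G=\gr_J(R)$, the classes of the elements $g\in J^j$ with $\nu(g)>j\nu(J)$, for $j\ge0$, form a homogeneous prime ideal $\mathfrak Q$ containing $\mm G$. The classes of the $f_j$ are algebraically independent in the finitely generated $k$-algebra $G/\mathfrak Q$. So $\dim G/\mathfrak Q\ge d=\dim G$, and $\mathfrak Q$ is a minimal prime. Hence $\mm^NG_{\mathfrak Q}=0$ for some $N$, and the homogeneous ideal $0:_G\mm^N$ is not contained in $\mathfrak Q$. That is, there are $j\ge 0$ and $x\in J^j$ with $\nu(x)=j\nu(J)$ and $\mm^Nx\subset J^{j+1}$. Take $e=jn$.
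\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take $\nu$ from Proposition \ref{PropAS} and $x$ from Lemma \ref{LemX}. We have $0<\nu(\cI)<\infty$ and $x\in I_{e+n}^{\sat}$, so
$$
\nu(\cI^{\sat})\le\frac{e}{e+n}\,\nu(\cI)<\nu(\cI).
$$
Now apply Lemmas \ref{LemVol} and \ref{LemLow} to $\cI\subset\cI^{\sat}$.
\end{proof}

The construction in the following lemma is taken from the proof of \cite[Theorem 1.2]{C5}. We observe that it works for any filtration $\cJ$.

\begin{Lemma}\label{LemCut}
Let $\cJ$ be a filtration, $\nu$ an $\mm$-valuation and $a>\nu(\cJ)$ a rational number. Then $\cK=\{J_n\cap I(\nu)_{na}\}$ is a proper filtration with $\ell(\cK)=d$.
\end{Lemma}

\begin{proof}
We have $\nu(\cK)\ge a>0$, so $\cK$ is proper. Choose $n>0$ and $f\in J_n$ with $\nu(f)<na$. Let $u_1,\ldots,u_d$ be $\nu$-independent of value $b$, and choose positive integers $p,q$ with $p(na-\nu(f))=qb$. The elements $f^pu_j^q$ lie in $K_{pn}$ and are $\nu$-independent of value $pna$. Hence $\nu(\cK)=a$, and Proposition \ref{PropAS} applies.
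\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Number the valuations so that $\nu_1,\ldots,\nu_s$ are those centered at $\mm$, where $s\ge0$. Since valuation ideals are primary,
$$
I_n^{\sat}=\bigcap_{i>s}I(\nu_i)_{na_i}.
$$
By Proposition \ref{PropLim}, $\epsilon(\cI)$ is a finite limit. Let $\cJ^{(i)}$ be the filtration obtained by omitting $\nu_i$. Irredundancy says that $\nu_i(\cJ^{(i)})<a_i$. For $i\le s$ we have $\cJ^{(i)}\subset\cI^{\sat}$, and so
$$
\nu_i(\cI^{\sat})<a_i\le\nu_i(\cI).
$$
Lemma \ref{LemLow} now shows that $I_n^{\sat}\ne I_n$ for all $n\gg0$ if $s\ge1$, while $I_n^{\sat}=I_n$ for all $n$ if $s=0$. This proves (3). The same lemma and the injection $I_n^{\sat}/I_n\to\bigoplus_{i\le s}R/I(\nu_i)_{na_i}$ give
$$
\max_{i\le s}\ \vol(\nu_i)\big(a_i-\nu_i(\cI^{\sat})\big)^d\le\epsilon(\cI)\le\sum_{i\le s}\vol(\nu_i)a_i^d,
$$
which proves (1).

If $\nu_i$ is an $\mm$-valuation and $a_i\in\QQ$, then $\ell(\cI)=d$ by Lemma \ref{LemCut} applied to $\cJ^{(i)}$.

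Conversely, suppose that $\ell(\cI)=d$. Take $\nu,n,f_1,\ldots,f_d$ from Proposition \ref{PropAS}, and let $a=\nu(\cI)$. We claim that there is an index $i$ such that, for all $p\ge 0$,
\begin{equation}\label{eqMin}
g\in I_p\ \text{ and }\ \nu(g)=pa\quad\Longrightarrow\quad\nu_i(g)=pa_i.
\end{equation}
If not, then for each $i$ there is $g_i\in I_{p_i}$ with $\nu(g_i)=p_ia$ and $\nu_i(g_i)>p_ia_i$. Let $g=\prod g_i$ and $p=\sum p_i$. Then $\nu(g)=pa$ and $\nu_i(g)>pa_i$ for all $i$. So $g^q\in I_{pq+1}$ for $q\gg0$. This is impossible, since $\nu(g^q)<(pq+1)a$. The claim follows.

Fix such an $i$, and take $x,e,N$ from Lemma \ref{LemX}. By (\ref{eqMin}), $\nu_i(x)=ea_i$. Since $\mm^Nx\subset I_{e+n}$, we get $N\nu_i(\mm)\ge na_i>0$, so $\nu_i$ is centered at $\mm$. Applying (\ref{eqMin}) to the elements $F(f_1,\ldots,f_d)$, where $F$ is a form with a unit coefficient, shows that $f_1,\ldots,f_d$ are $\nu_i$-independent of value $na_i$. Thus $\nu_i$ is an $\mm$-valuation and $na_i\in\ZZ$. This proves (2).
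\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
Omit valuations from a divisorial (respectively, rational divisorial) representation until it is irredundant. Every $\nu_i$ centered at $\mm$ is an $\mm$-valuation, and has positive volume by Lemma \ref{LemVol}. So the conditions in (1) and (3) of Theorem \ref{ThmB} coincide. They coincide with the condition in (2) if the $a_i$ are rational.
\end{proof}

\begin{Remark}
{\rm More generally, $\epsilon(\cI)>0$ is equivalent to $\ell(\cI)=d$ whenever each $\nu_i$ centered at $\mm$ either has volume zero or is an $\mm$-valuation with $a_i\in\QQ$. No other pair $(\nu,a)$ can be admitted, since for any other pair with $\nu$ centered at $\mm$, the filtration $\{I(\nu)_{na}\}$ has $\epsilon>0$ and $\ell<d$.}
\end{Remark}

\section{Approximation by divisorial filtrations}

In this section we deduce Theorem \ref{ThmGen} from the following approximation theorem, in which the filtration is arbitrary.

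\begin{Theorem}\label{ThmApp}
Suppose that $\dim N(\hat R)<d$. Let $\cI$ be a filtration of $R$, and let $c\in\ZZ_{>0}$ and $\eta>0$. Then there are $\mm$-valuations $\nu_1,\ldots,\nu_r$, with $r\ge0$, and rational numbers $0<a_i\le\nu_i(\cI)$ such that the ideals $Q_n=\bigcap_iI(\nu_i)_{na_i}\supset I_n$ satisfy
$$
\limsup_{n\to\infty}\frac{\lambda\big((Q_n+\mm^{cn})/(I_n+\mm^{cn})\big)}{n^d}\le\eta .
$$
Here $Q_n=R$ if $r=0$.
\end{Theorem}

We need three classical facts about the mixed multiplicity $e(\mfa^{[d-1]},\mfb)$ of $\mm$-primary ideals in a complete local domain $R$. The first is Rees's degree formula (\cite{Re1}, \cite[Chapter 9]{Re2}). The Rees valuations $\nu_1,\ldots,\nu_r$ of $\mfa$ are $\mm$-valuations, and there are positive integers $d_i$, depending only on $\mfa$, such that
\begin{equation}\label{eqRees}
e(\mfa^{[d-1]},\mfb)=\sum_id_i\,\nu_i(\mfb)\quad\text{for every $\mm$-primary ideal }\mfb.
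\end{equation}
(The number $d_i$ is the degree, with respect to $\cO(1)$, of the divisor of $\nu_i$ on the normalized blowup of $\mfa$.) The second follows from monotonicity and homogeneity of mixed multiplicities \cite[Chapter 17]{HS}:
\begin{equation}\label{eqMon}
e(\mfb)\le s^{d-1}e(\mfa^{[d-1]},\mfb)\quad\text{if }\mfa^s\subset\mfb.
\end{equation}
The third is the inequality of Teissier, Rees and Sharp (\cite{RS}, \cite[Section 17.7]{HS}):
\begin{equation}\label{eqTRS}
e(\mfa^{[d-1]},\mfb)^d\le e(\mfa)^{d-1}e(\mfb).
\end{equation}

The next lemma is a quantitative form of the fact, proved in \cite{BLQ}, that valuations determine the multiplicity of an $\mm$-primary filtration.

\begin{Lemma}\label{LemPrim}
Let $R$ be a complete local domain, let $\cA=\{A_n\}$ be a filtration of $\mm$-primary ideals, and let $\eta>0$. There are finitely many $\mm$-valuations $\nu_i$ and rational numbers $0<a_i\le\nu_i(\cA)$ such that $Q_n=\bigcap_iI(\nu_i)_{na_i}$ satisfies $\lim_n\lambda(Q_n/A_n)/n^d\le\eta$.
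\end{Lemma}

\begin{proof}
Let $E=e(\cA)$. If $E=0$, take $Q_n=R$. Otherwise fix $0<\theta<1$ and choose $q$ such that $\mfa=A_q$ satisfies $e(\mfa)\le(1+\theta)Eq^d$. Let $\nu_i$ and $d_i$ be as in (\ref{eqRees}). Since $\mfa^s\subset A_{qs}$, formulas (\ref{eqRees}) and (\ref{eqMon}) give $e(A_{qs})\le s^{d-1}\sum_id_i\nu_i(A_{qs})$. Dividing by $(qs)^d$ and letting $s\to\infty$, we obtain
$$
q^{d-1}E\le\sum_id_i\,\nu_i(\cA).
$$
Choose rational numbers $0\le a_i\le\nu_i(\cA)$ with $\sum_id_ia_i\ge(1-\theta)q^{d-1}E$. Define $\cQ=\{Q_n\}$ using those $a_i$ which are positive. By (\ref{eqRees}) and (\ref{eqTRS}),
$$
\big(n(1-\theta)q^{d-1}E\big)^d\le\Big(\sum_id_i\,\nu_i(Q_n)\Big)^d\le\big((1+\theta)Eq^d\big)^{d-1}e(Q_n).
$$
Thus $e(\cQ)\ge(1-\theta)^d(1+\theta)^{1-d}E$. By Theorem \ref{ThmLim}(2), the limit in the statement is $(E-e(\cQ))/d!$, which is at most $\eta$ when $\theta$ is small.
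\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmApp}]
We may assume that $\cI$ is proper, since otherwise we can take $r=0$.

\emph{Case 1: $R$ is a complete domain.} The ideals $L_n=I_n+\mm^{cn}$ do not in general form a filtration, so we compare them with ideals which do. For a positive integer $N$ let
$$
A_n=\sum_{j=0}^nI_j\,\mm^{cN(n-j)}.
$$
Then $\cA=\{A_n\}$ is a filtration of $\mm$-primary ideals containing $\cI$. We claim that for large $N$,
\begin{equation}\label{eqA}
\limsup_{n\to\infty}\frac{\lambda\big((A_n+\mm^{cn})/L_n\big)}{n^d}\le\frac\eta2 .
\end{equation}
If $I_1=0$, then $A_n\subset\mm^{cn}$ and this is clear. Otherwise fix $0\ne g\in I_1$, and let $s=\lceil n/N\rceil$. Separating the terms with $j\ge n-s$ from the others gives $A_n\subset I_{n-s}+\mm^{cn}$. Therefore $A_n+\mm^{cn}\subset L_n:g^s$. Multiplication by $g^s$ on $R/L_n$ has kernel and cokernel of equal length, so
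$$
\lambda\big((A_n+\mm^{cn})/L_n\big)\le\lambda\big(R/(L_n+g^sR)\big)\le s\,\lambda\big(R/(\mm^{cn}+gR)\big)\le sBn^{d-1}.
$$
Here $B$ depends only on $c$ and $g$, because $\dim R/gR=d-1$. So (\ref{eqA}) holds once $B/N\le\eta/2$.

Now apply Lemma \ref{LemPrim} to $\cA$ and $\eta/2$. We have $a_i\le\nu_i(\cA)\le\nu_i(\cI)$, and $(Q_n+\mm^{cn})/(A_n+\mm^{cn})$ is a quotient of $Q_n/A_n$. Together with (\ref{eqA}), this proves the theorem in Case 1.

\emph{Case 2: $R$ is arbitrary with $\dim N(\hat R)<d$.} Let $P_1,\ldots,P_h$ be the primes of $\hat R$ with $\dim\hat R/P_j=d$. Put $R_j=\hat R/P_j$ and $T=\bigoplus_jR_j$. Since each $\hat R_{P_j}$ is a field, the map $\hat R\to T$ becomes an isomorphism after inverting the elements outside $\bigcup_jP_j$. Clearing denominators in its inverse gives an $\hat R$-linear map $T\to\hat R$ with the same property. The cokernels of both maps have dimension less than $d$. Tensoring with $R/\mfb$, we find a constant $B'$ such that
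\begin{equation}\label{eqAdd}
\Big|\lambda(R/\mfb)-\sum_j\lambda(R_j/\mfb R_j)\Big|\le B'n^{d-1}
\end{equation}
for all $n\geq 1$ and all ideals $\mfb\supset\mm^{cn}$ of $R$.

Apply Case 1 to the filtration $\{I_nR_j\}$ and $\eta/h$, obtaining ideals $Q_{j,n}\subset R_j$. The valuations which occur restrict to $\mm$-valuations of $R$. Let $Q_n\subset R$ be defined by all of these restrictions, with the same coefficients. Then $I_nR_j\subset Q_nR_j\subset Q_{j,n}$ for each $j$. Applying (\ref{eqAdd}) to $I_n+\mm^{cn}$ and to $Q_n+\mm^{cn}$ gives
$$
\lambda\Big(\frac{Q_n+\mm^{cn}}{I_n+\mm^{cn}}\Big)\le\sum_j\lambda\Big(\frac{Q_{j,n}+\mm^{cn}R_j}{I_nR_j+\mm^{cn}R_j}\Big)+2B'n^{d-1},
$$
and the theorem follows.
\end{proof}

If $\cI$ has property $A(c)$ and $I_n\subset L\subset I_n^{\sat}$, then $L\cap(I_n+\mm^{cn})=I_n$. Therefore
\begin{equation}\label{eqAc}
L/I_n\cong(L+\mm^{cn})/(I_n+\mm^{cn}).
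\end{equation}
In particular, $\lambda(I_n^{\sat}/I_n)\le\lambda(R/\mm^{cn})$ and $\epsilon(\cI)<\infty$.

\begin{proof}[Proof of Theorem \ref{ThmGen}]
If $\cI\subset\cK\subset\cI^{\sat}$, then $\cK^{\sat}=\cI^{\sat}$, and so $\epsilon(\cK)\le\epsilon(\cI)$. If $\cK\in\Sigma(\cI)$, then Theorem \ref{ThmA} gives an $\mm$-valuation with $\nu(\cI^{\sat})<\nu(\cK)\le\nu(\cI)$. So (ii) implies (iii). If (iii) holds, choose a rational number $a$ with $\nu(\cI^{\sat})<a\le\nu(\cI)$. Then $\{I_n^{\sat}\cap I(\nu)_{na}\}$ belongs to $\Sigma(\cI)$ by Lemma \ref{LemCut}. So (iii) implies (ii). By Lemmas \ref{LemVol} and \ref{LemLow}, (iii) implies (i).

Now suppose that $\dim N(\hat R)<d$ and that $\cI$ has property $A(c)$. Given $\eta>0$, take $Q_n$ from Theorem \ref{ThmApp}, and let $\cK=\{K_n\}$ with $K_n=I_n^{\sat}\cap Q_n$. By (\ref{eqAc}), $\limsup_n\lambda(K_n/I_n)/n^d\le\eta$. We have
$$
\lambda(I_n^{\sat}/I_n)=\lambda(I_n^{\sat}/K_n)+\lambda(K_n/I_n),
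$$
and $\epsilon(\cK)$ is a limit by Proposition \ref{PropLim}. Hence
$$
\epsilon(\cK)\le d!\liminf_{n\to\infty}\frac{\lambda(I_n^{\sat}/I_n)}{n^d}\le\epsilon(\cI)\le\epsilon(\cK)+d!\,\eta .
$$
Since $\eta$ is arbitrary, $\epsilon(\cI)$ is a limit.

If $\epsilon(\cI)=0$, then $\Sigma(\cI)$ is empty and (\ref{eqSup}) holds. Suppose that $\epsilon(\cI)>0$, and take $\eta<\epsilon(\cI)/d!$. Then $\epsilon(\cK)>0$, so $\cK\ne\cI^{\sat}$. In the expression $K_n=I_n^{\sat}\cap\bigcap_iI(\nu_i)_{na_i}$, omit valuations one at a time for as long as $\cK$ does not change. At least one remains, say $\nu_1$. The filtration $\cJ$ obtained by omitting $\nu_1$ as well has $\nu_1(\cJ)<a_1$, so $\cK\in\Sigma(\cI)$ by Lemma \ref{LemCut}. This proves (ii), and letting $\eta\to0$ proves (\ref{eqSup}).
\end{proof}

The following examples show that both hypotheses are needed for (i) to imply (iii).

\begin{Example}\label{ExAc}
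There is a filtration of $k[x,y]_{(x,y)}$ which satisfies {\rm(i)} but not {\rm(iii)}.
\end{Example}

The filtration $I_n=(x^2,xy^{n^2})$ of \cite[Example 6.2]{CS2} has $I_n^{\sat}=(x)$ for $n\geq 1$ and $\epsilon(\cI)=2$. Since $x^2\in I_n$ for all $n$, we have $\nu(\cI)=0$ for every $\mm$-valuation $\nu$.

\begin{Example}\label{ExNil}
If $\dim N(R)=d$, then $R$ has a filtration with property $A(c)$ for some $c$ which satisfies {\rm(i)} but not {\rm(iii)}.
\end{Example}

Choose a prime $P$ with $\dim R/P=d$ and a nilpotent element $y\in R$ which is nonzero in $R_P$. Let $I_n=y\mm^n$ for $n\ge1$. Then $I_n^{\sat}=L:=(yR)^{\sat}$ for all $n\ge1$. The annihilator of $y$ lies in $P$, so $\lambda(L/I_n)\ge\lambda(R/(P+\mm^n))$ and $\epsilon(\cI)>0$. Choose $N$ with $\mm^NL\subset yR$. By the Artin--Rees lemma there is $c$ such that $L\cap\mm^{cn}\subset\mm^{n+N}L\subset I_n$ for all $n\ge1$, which gives $A(c)$. Every $\mm$-valuation has $\nu(y)=\infty$ and $\nu(\mm)<\infty$, so $\nu(\cI^{\sat})=\infty$ and (iii) fails.

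If $R$ is excellent, then $N(\hat R)=N(R)\hat R$. So for excellent rings, (i) implies (iii) for all filtrations with some property $A(c)$ if and only if $\dim N(\hat R)<d$.

\section{Comparison of epsilon multiplicities}

In this section we prove Theorem \ref{ThmInc}. We first give a Rees theorem which needs no hypothesis on the filtrations.

\begin{Proposition}\label{PropRees}
Suppose that $\dim N(\hat R)<d$, and let $\cJ\subset\cI$ be filtrations of $R$. Then $\nu(\cI)=\nu(\cJ)$ for every $\mm$-valuation $\nu$ if and only if
$$
\lambda\big((I_n+\mm^{cn})/(J_n+\mm^{cn})\big)=o(n^d)\quad\text{for every }c\in\ZZ_{>0}.
$$
\end{Proposition}

\begin{proof}
Suppose that the values agree, and apply Theorem \ref{ThmApp} to $\cJ$, $c$ and any $\eta>0$. Since $a_i\le\nu_i(\cJ)=\nu_i(\cI)$, we have $I_n\subset Q_n$. The estimate follows.

If instead $\nu(\cI)<\nu(\cJ)$ for some $\nu$, choose a real number $a$ with $\nu(\cI)<a\le\nu(\cJ)$ and an integer $c\ge a$. Then $J_n+\mm^{cn}\subset I(\nu)_{na}$, so the module in the statement maps onto $I_n/I_n\cap I(\nu)_{na}$. By Lemmas \ref{LemVol} and \ref{LemLow}, the length of the latter is not $o(n^d)$.
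\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInc}]
(1) We have $J_n\subset I_n\subset J_n^{\sat}$, so
\begin{equation}\label{eqSum}
\lambda(J_n^{\sat}/J_n)=\lambda(I_n^{\sat}/I_n)+\lambda(I_n/J_n).
\end{equation}
If the values agree, then $\lambda(I_n/J_n)=o(n^d)$ by Proposition \ref{PropRees} and (\ref{eqAc}), and so $\epsilon(\cI)=\epsilon(\cJ)$. If they do not, then Lemmas \ref{LemVol} and \ref{LemLow} and (\ref{eqSum}) give $\epsilon(\cI)<\epsilon(\cJ)$, since $\epsilon(\cJ)$ is finite.

(2) Write $J_n=\bigcap_iI(\nu_i)_{na_i}$ with $\nu_i$ divisorial of center $\mfp_i$, and suppose that $\cI\ne\cJ$. Then $\nu_i(\cI)<a_i$ for some $i$. Among such indices choose $i$ with $\mfp=\mfp_i$ minimal. If $\mfp_j\subsetneq\mfp$, then $I_n\subset I(\nu_j)_{na_j}$ for all $n$. Therefore
$$
I_nR_\mfp\subset\bigcap_{\mfp_j\subsetneq\mfp}I(\nu_j)_{na_j}R_\mfp=(J_nR_\mfp)^{\sat},
$$
and (\ref{eqSum}) holds in $R_\mfp$. Now $\nu_i$ is a $\mfp R_\mfp$-valuation of $R_\mfp$ with $\nu_i(\cI_\mfp)<\nu_i(\cJ_\mfp)$, and $\epsilon(\cJ_\mfp)$ is finite by Theorem \ref{ThmB}. By Lemmas \ref{LemVol} and \ref{LemLow}, $\epsilon(\cI_\mfp)<\epsilon(\cJ_\mfp)$. The converse is trivial.
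\end{proof}

The proof shows that in (2) it is enough to test the finitely many centers $\mfp_i$.

\section{Epsilon multiplicity and numbers of generators}

In this section we prove Theorem \ref{ThmMu}.

\begin{proof}[Proof of Theorem \ref{ThmMu}(1)]
By Theorem \ref{ThmB} and its proof, we can write $I_n=J_n\cap I(\nu)_{na}$, where $\nu$ is an $\mm$-valuation and $\cJ$ is a filtration with $\nu(\cJ)<a$. Fix $0<\delta<a-\nu(\cJ)$, and let $u_1,\ldots,u_d$ be $\nu$-independent of value $b$. For $n\gg0$ there is $f\in J_n$ with $\nu(f)\le n(a-\delta)$. Let $q$ be the least integer such that $e:=\nu(f)+qb\ge na$. Then $q\ge n\delta/b$ and $e<na+b$, so $\mm^bI_n\subset I(\nu)_{e+1}$. The products of $f$ with the monomials of degree $q$ in the $u_j$ lie in $I_n$, and are linearly independent in $I(\nu)_e/I(\nu)_{e+1}$. Hence
$$
\mu(I_n)\,\lambda(R/\mm^b)\ge\lambda(I_n/\mm^bI_n)\ge\binom{q+d-1}{d-1}\ge\frac{(n\delta/b)^{d-1}}{(d-1)!}.\qedhere
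$$
\end{proof}

The example for part (2) has symbolic powers with minimal generators of degree at least quadratic in $n$. Prime ideals of polynomial rings with this behavior were recently constructed, from a pencil of plane cubics, in \cite{Reg}. We use the diagonal in the square of an elliptic curve. A Segre product with projective space then converts large degrees into large numbers of generators.

\begin{proof}[Proof of Theorem \ref{ThmMu}(2)]
Let $r=d-4$, and let $E$ be an elliptic curve with origin $o$ over an algebraically closed field $k$. The section rings
$$
S'=\bigoplus_{i\ge0}H^0(E,\cO(3io)),\qquad S''=\bigoplus_{j\ge0}H^0(E,\cO(3jo))\otimes H^0(\PP^r,\cO(j))
$$
are finitely generated normal domains of dimensions $2$ and $r+2$. So $S=S'\otimes_kS''$ is a bigraded normal domain of dimension $d$. On $E\times E$ let $F_1=\{o\}\times E$ and $F_2=E\times\{o\}$, and let $\Delta$ be the diagonal. Then
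$$
S_{i,j}=H^0(E\times E,\cO(3iF_1+3jF_2))\otimes H^0(\PP^r,\cO(j)).
$$
Let $\mfq\subset S$ be the bihomogeneous prime of sections which vanish on $\Delta\times\PP^r$. Let $S_+$ be the bihomogeneous maximal ideal, and put $R=S_{S_+}$ and $\mfp=\mfq R$.

Choose nonzero elements $x\in S_{1,0}$ and $y\in S_{0,1}$. They do not lie in $\mfq$. We have $S_{xy}=\cO(U)[x^{\pm1},y^{\pm1}]$, where $U$ is the affine open subset $xy\neq0$ of $E\times E\times\PP^r$. The ideal $\mfq S_{xy}$ is extended from the ideal of the smooth divisor $(\Delta\times\PP^r)\cap U$. Hence $\mfq$ has height one, and
$$
(\mfq^{(n)})_{i,j}=H^0(E\times E,\cO(3iF_1+3jF_2-n\Delta))\otimes H^0(\PP^r,\cO(j)).
$$
The filtration $\{\mfp^{(n)}\}$ is defined by the divisorial valuation with ring $R_\mfp$. Its ideals are saturated, so its epsilon multiplicity is $0$.

Fix $n\ge1$ and let $D=3iF_1+3jF_2-n\Delta$. The curves $F_1,F_2,\Delta$ have self-intersection $0$, and any two of them have intersection number $1$. So
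$$
(D\cdot F_2)=3i-n,\quad (D\cdot F_1)=3j-n,\quad (D^2)=2\big((3i-n)(3j-n)-n^2\big).
$$
Effective divisors on an abelian surface are nef. Thus $H^0(\cO(D))\ne0$ implies
\begin{equation}\label{eqHyp}
3i>n\quad\text{and}\quad(3i-n)(3j-n)\ge n^2.
\end{equation}
Conversely, if both inequalities are strict, then $(D\cdot F_2)>0$ gives $H^0(\cO(-D))=0$. Serre duality and the Riemann--Roch theorem then give $h^0(\cO(D))\ge(D^2)/2>0$.

Let $i_0=\lfloor n/3\rfloor+1$, so that $1\le3i_0-n\le3$. By the above, $(\mfq^{(n)})_{i,j}=0$ for $i<i_0$, and there is a least $j_0$ with $(\mfq^{(n)})_{i_0,j_0}\ne0$. By (\ref{eqHyp}), $j_0\ge n^2/9$. By the choice of $i_0$ and $j_0$, the ideal $S_+\mfq^{(n)}$ is zero in bidegree $(i_0,j_0)$. Therefore
$$
\mu(\mfp^{(n)})=\dim_k\mfq^{(n)}/S_+\mfq^{(n)}\ge\dim_k(\mfq^{(n)})_{i_0,j_0}\ge\binom{j_0+r}{r}\ge\frac{n^{2r}}{9^r\,r!}.
$$
Since $2r=2d-8$, this completes the proof.
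\end{proof}

\end{document}
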